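\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\At}{\mathbb{A}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\cnt}[2]{|#1|_{#2}}

\title{Deterministic Separability of One Register Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two languages of data words are deterministically separable if some deterministic register automaton accepts every word of the first and no word of the second. This property was known to be decidable when the number of registers of the separator is fixed in advance. We remove that restriction for languages of nondeterministic automata with one register, even with guessing. One explicitly constructed automaton, with at most triply exponentially many registers, separates two such languages whenever any deterministic automaton does. The problem is therefore decidable, in doubly exponential space. For the same automata it is undecidable whether the language itself is deterministic.
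\end{abstract}

\section{Introduction}

A \emph{data word} is a finite word whose positions carry a label from a finite alphabet and an \emph{atom} from an infinite set. A register automaton stores atoms in finitely many registers and compares them for equality~\cite{KF94}. Two languages $L$ and $L'$ of data words are \emph{deterministically separable} if some deterministic register automaton $\C$ satisfies $L\subseteq L(\C)$ and $L'\cap L(\C)=\emptyset$. The \emph{deterministic separability problem} asks whether this holds for the languages of two given nondeterministic register automata. The number of registers of $\C$ is not restricted.

\paragraph{Motivation and context.}
Nondeterministic register automata cannot be determinised, even when they have a single register. A deterministic separator is a substitute for determinisation. It is a monitor that tells good behaviours from bad ones, and it may answer arbitrarily on all other words.

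The related \emph{membership} problem asks whether the language of a given automaton is deterministic. Clemente, Lasota and Pi\'orkowski~\cite{CLP22} proved it undecidable already for one register automata. It becomes decidable for such automata, without guessing, once the number of registers of the deterministic automaton is fixed. Klin, Lasota and Toru\'nczyk~\cite{KLT21} proved that two \emph{complementary} languages of automata without guessing are always deterministic. Disjoint languages, however, need not be separable (Example~\ref{ex:sep} below).

Deterministic separability was introduced for timed automata in~\cite{CLP20}, where it is decided by a reduction to games when the number of clocks of the separator is fixed. The counterpart for a fixed number of registers appears in~\cite{Pio22}. By trying all numbers of registers one obtains a semi-procedure, but no bound was known at which the search may stop. Lasota, Lehaut, Parreaux and Pi\'orkowski~\cite{LLPP26} recently recorded the unrestricted problem as open. To our knowledge it was open even for input automata with one register.

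\paragraph{Our contribution.}
We settle the problem for one register automata. We allow guessing, that is, an automaton may store an atom that it has not read.

\begin{theorem}\label{thm:main}
Deterministic separability of languages of nondeterministic one register automata is decidable in doubly exponential space.
\end{theorem}

The algorithm rests on a bound for the separator.

\begin{theorem}\label{thm:bound}
If the languages of two one register automata with $\kappa$ states in total are deterministically separable, then they are separated by a deterministic automaton with at most $2^{2^{2^{O(\kappa^2)}}}$ registers.
\end{theorem}

We follow the method of over-approximation that Czerwi\'nski and Lasota~\cite{CL19} developed for regular separability of one counter nets. Their $n$th approximant knows the counter exactly below $n$, and only modulo $n$ above. A pumping argument shows that if all approximants fail, then so do all separators. Our $n$th approximant knows exactly which atoms the input automata may be holding, as long as at most $n$ atoms play the same role. Above this threshold it assumes that every atom outside its memory may play that role. We prove that a failure of one sufficiently precise approximant can be pumped into a failure of any given deterministic automaton.

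For one counter nets it suffices to pump simple cycles. Here the loops have to be nested: to add one atom to a large group, one may first have to revisit all the atoms already in it. We organise the loops using factorization forests~\cite{Sim90} and the descent through ideals of a finite monoid that is familiar from limitedness problems~\cite{Leu91,Sim94,Col09}. Moving tokens one at a time through an idempotent is an idea from work on the sequential flow problem~\cite{CFO21,GMT25}. We could not reduce our problem to that one. Runs of a register automaton may share an atom, so they cannot be rerouted independently; one run may branch into many; and forgetting turns many runs into infinitely many. Our new tool is a \emph{summary} of a part of a computation. It assigns a single reason to every configuration, and it guarantees that a few prescribed runs and arbitrarily large groups of anonymous runs can be executed together.

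We do not settle the problem for input automata with two or more registers, and we do not claim that our bounds are optimal.

\paragraph{Organization.}
Section~\ref{sec:ra} fixes the models. Section~\ref{sec:approx} defines the approximants and states the Approximation Lemma, from which Section~\ref{sec:dec} derives both theorems. The lemma is proved in Sections~\ref{sec:sum} and~\ref{sec:build}: the first introduces summaries, and the second constructs them. Section~\ref{sec:final} discusses the limits of the result.

\section{Register automata}\label{sec:ra}

Let $\At$ be a countably infinite set of atoms and $\Sigma$ a finite alphabet. Data words are elements of $(\Sigma\times\At)^*$. Permutations of $\At$ act on all objects built from atoms. A set is \emph{equivariant} if every permutation maps it onto itself. It is \emph{supported} by $R\subseteq\At$ if this holds for the permutations that fix $R$ pointwise (see~\cite{BKL14}).

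\paragraph{One register automata.}
A \emph{one register automaton} has a nonempty finite set $Q$ of states, sets $I,F\subseteq Q$ of initial and final states, and an equivariant transition relation
\[
\Delta\subseteq (Q\times\At)\times(\Sigma\times\At)\times(Q\times\At).
\]
Elements of $Q\times\At$ are \emph{configurations}. The relation $\Delta$ is presented by finitely many rules. Each rule specifies two states, a label, and the equalities and disequalities among the old content of the register, the input atom and the new content. A word is accepted if it labels a path from $I\times\At$ to $F\times\At$.

This definition includes guessing. An empty register is simulated by states that ignore its content. One can also absorb $\varepsilon$-transitions into $I$ and $\Delta$.

\paragraph{Deterministic automata.}
A \emph{deterministic automaton with $k$ registers} has finitely many states, some of them accepting. It starts in a fixed state with all registers empty. On reading $(\sigma,a)$ it inspects its state, the label $\sigma$, and the equalities among $a$ and the contents of its registers. These determine the next state and, for each register, whether it becomes empty, receives $a$, or receives the old content of a specified register. In particular, a configuration contains at most $k$ atoms, the initial configuration contains none, and the transition function commutes with permutations.

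\begin{example}\label{ex:sep}
Let $\Sigma=\{0,1,\#\}$. For $i\in\{0,1\}$, let $L_i$ consist of the words $w\,(\#,a)$ such that $w$ is labelled by $0$ and $1$, the atom $a$ occurs in $w$, and its last occurrence in $w$ has label $i$. A one register automaton recognises $L_i$ by choosing that occurrence nondeterministically.

The two languages are disjoint but not deterministically separable. Let an automaton with $k$ registers read $2k+2$ distinct atoms, half of them with each label. It then stores neither some atom $a$ labelled $0$ nor some atom $b$ labelled $1$. Hence it gives the same answer after $(\#,a)$ and after $(\#,b)$.

In contrast, one register suffices to separate $L_0$ from the set of words of $L_1$ that have a single label $1$. The separator stores the latest atom labelled $1$, erases it if it recurs with label $0$, and rejects when the final atom is the stored one.
\end{example}

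\section{Deterministic over-approximation}\label{sec:approx}

Fix two one register automata $\A$ and $\B$. From now on $Q$, $I$ and $\Delta$ refer to their disjoint union, and $\kappa=|Q|\geq 2$. For $X\subseteq Q\times\At$, let $\post(X,\sigma,a)$ be the set of successors of elements of $X$ on the letter $(\sigma,a)$. We call $X$ \emph{conflicting} if it contains both a final configuration of $\A$ and a final configuration of $\B$.

The \emph{type} of an atom $b$ in $X$ is $X(b)=\{q\mid (q,b)\in X\}$. A finite set $R$ supports $X$ exactly when all atoms outside $R$ have the same type.

For $n\geq1$ we define a deterministic automaton $\D_n$, the \emph{$n$-approximation}. Its configurations are pairs $(R,X)$, where $R\subseteq\At$ is finite and supports $X\subseteq Q\times\At$. The initial one is $(\emptyset,I\times\At)$. A letter $(\sigma,a)$ is processed in two steps.
\begin{description}
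\item[Reading.] Replace $(R,X)$ by $(R\cup\{a\},\post(X,\sigma,a))$.
\item[Forgetting.] In the resulting pair $(R,X)$, call a type \emph{crowded} if more than $n$ atoms of $R$ have it. Let $G$ be the union of all crowded types and of the type of the atoms outside $R$. Let $R'$ consist of the atoms of $R$ whose type is not crowded. Move to $(R',X')$, where
\[
X'(b)=X(b)\ \text{ for } b\in R',\qquad X'(b)=G\ \text{ for } b\notin R'.
\]
\end{description}
The automaton accepts if $X$ contains a final configuration of $\A$. After every letter we have $|R|\leq n2^\kappa$. Thus $\D_n$ is a deterministic automaton with $n2^\kappa$ registers: it keeps $R$ in the registers, and it keeps $G$ and the types of the stored atoms in its state.

We call $\D_n$ \emph{safe} if it reaches no pair $(R,X)$ with $X$ conflicting.

\begin{proposition}\label{prop:safe}
If $\D_n$ is safe, then it separates $L(\A)$ from $L(\B)$.
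\end{proposition}
\begin{proof}
Forgetting only enlarges $X$. So after a word $w$ the set $X$ contains all configurations that $\A$ and $\B$ reach on $w$. If $w\in L(\A)$, then $\D_n$ accepts. If $w\in L(\B)$, then $X$ contains a final configuration of $\B$, and by safety none of $\A$.
\end{proof}

The converse, for a suitable $n$, is the core of the paper. The number $K_0$ below is defined explicitly in Section~\ref{sec:sum}.

\begin{lemma}[Approximation Lemma]\label{lem:appr}
There is a number $K_0\leq 2^{2^{2^{O(\kappa^2)}}}$, computable from $\kappa$ in doubly exponential space, with the following property. If $L(\A)$ and $L(\B)$ are deterministically separable, then $\D_n$ is safe for every $n\geq K_0$.
\end{lemma}

\begin{corollary}\label{cor:char}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $L(\A)$ and $L(\B)$ are deterministically separable;
\item[(b)] $\D_n$ is safe for some $n$;
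\item[(c)] $\D_{K_0}$ is safe.
\end{enumerate}
\end{corollary}

\section{Decision procedure}\label{sec:dec}

Theorem~\ref{thm:bound} follows from Corollary~\ref{cor:char} and Proposition~\ref{prop:safe}, because $\D_{K_0}$ has $K_02^\kappa$ registers.

For Theorem~\ref{thm:main} we test condition (c). Up to a permutation of atoms, a configuration $(R,X)$ of $\D_{K_0}$ is determined by the type of the atoms outside $R$ and by the number of atoms of each type in $R$. This description takes $O(2^\kappa\log K_0)$ bits, which is doubly exponential in the size of the input. It tells us whether $X$ is conflicting. It also determines the description of the successor, once we choose the label and say whether the input atom lies outside $R$ or is a stored atom of a given type. A nondeterministic search for a conflict therefore runs in doubly exponential space, and Savitch's theorem completes the proof.

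\section{Summaries}\label{sec:sum}

We turn to the Approximation Lemma. For this section and the next, suppose that a deterministic automaton $\C$ with $k$ registers separates $L(\A)$ from $L(\B)$, and that $\D_n$ is not safe for some $n\geq K_0$. We shall derive a contradiction. None of the constants below depends on $k$.

Fix a run of $\D_n$ that reaches a conflict, and let $X_0,X_1,\dots,X_\ell$ be the sets along it. Reading and forgetting count as separate steps. We have $\ell\geq1$, since otherwise both languages would contain the empty word. Let $\cnt{q}{t}$ be the number of atoms $a$ with $(q,a)\in X_t$; it may be infinite.

\paragraph{What the separator knows.}
For a configuration $\gamma$ of $\C$, let $Y(\gamma)$ be the set of configurations that $\A$ or $\B$ can reach on some word leading $\C$ to $\gamma$. These sets have four properties.
\begin{enumerate}
\item[(Y1)] For the initial configuration $\gamma_0$ we have $I\times\At\subseteq Y(\gamma_0)$.
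\item[(Y2)] If $\C$ moves from $\gamma$ to $\gamma'$ on $(\sigma,a)$, then $\post(Y(\gamma),\sigma,a)\subseteq Y(\gamma')$.
\item[(Y3)] If $(q,b)\in Y(\gamma)$ for more than $k$ atoms $b$, then this holds for all but finitely many $b$.
\item[(Y4)] No $Y(\gamma)$ is conflicting.
\end{enumerate}
The first two are immediate. For (Y3), a permutation that fixes the atoms of $\gamma$ preserves the set of words leading to $\gamma$, so these at most $k$ atoms support $Y(\gamma)$. For (Y4), a conflict would make $\gamma$ both accepting and rejecting. Our goal is to contradict (Y4).

\paragraph{Patterns.}
For every state $q$ we introduce a \emph{marker} $\bar q$, to be read as ``almost all atoms are in state $q$''. For $S\subseteq Q$ let $\bar S=\{\bar q\mid q\in S\}$. An \emph{item} is a configuration in $Q\times\At$ or a marker. A \emph{pattern} is a finite set of items. Two patterns are \emph{isomorphic} if a permutation maps one onto the other. A \emph{reserve} is a finite multiset of states, written as a sum $\mu=q_1+\dots+q_j$.

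We say that $\gamma$ \emph{satisfies} $(P,\mu)$ if there are an injection $\iota$ from the atoms of the pattern $P$ to $\At$, and distinct atoms $b_1,\dots,b_j$ outside the image of $\iota$, such that $Y(\gamma)$ contains
\begin{itemize}
\item $(q,\iota(a))$ for every configuration $(q,a)\in P$;
\item $(q,b)$ for all but finitely many $b$, for every marker $\bar q\in P$;
\item $(q_i,b_i)$ for $i=1,\dots,j$.
\end{itemize}
We call $b_1,\dots,b_j$ the \emph{reserve atoms}.

Write $(P,\mu)\Rightarrow(P',\mu')$ if, from every configuration that satisfies $(P,\mu)$, some possibly empty word leads $\C$ to one that satisfies $(P',\mu')$. For a relation $E\subseteq Q\times Q$, write $P\Rightarrow_E P'$ if
\[
(P,\,p_1+\dots+p_j)\Rightarrow(P',\,q_1+\dots+q_j)
\]
for every $j\geq0$ and all $(p_1,q_1),\dots,(p_j,q_j)\in E$, with repetitions allowed. Thus any number of anonymous runs can move along $E$ while $P$ is transformed into $P'$.

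The following facts are direct consequences of the definitions and of (Y3). Relations are composed from left to right.
\begin{enumerate}
\item[(F1)] Satisfaction is preserved by removing items from $P$, and by replacing $P$ with an isomorphic pattern.
\item[(F2)] If $a$ does not occur in $P$, then $(P\cup\{(q,a)\},\mu)$ and $(P,\mu+q)$ are satisfied by the same configurations.
\item[(F3)] If $\bar p\in P$, then $(P,\mu)\Rightarrow(P,\mu+p)$. Moreover, $(P,\mu+(k+1)q)\Rightarrow(P\cup\{\bar q\},\mu)$ for every $P$ and $q$.
\item[(F4)] If $P\Rightarrow_E P'$ and $P'\Rightarrow_{E'}P''$, then $P\Rightarrow_{EE'}P''$.
\end{enumerate}

\paragraph{Labels.}
A \emph{label} is a pair $(E,S)$ with $E\subseteq Q\times Q$ and $S\subseteq Q$. Labels form a monoid $\Mon$ under
\[
(E,S)(E',S')=(EE',\,SE'\cup S'),
\]
where $SE'$ is the image of $S$ under $E'$. The product is monotone with respect to componentwise inclusion. Write $\lambda'\prec\lambda$ if $\lambda'\in\Mon\lambda\Mon$ and $\lambda\notin\Mon\lambda'\Mon$; this is the strict $\mathcal J$-order of $\Mon$.

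\paragraph{Constants.}
Put
\[
m=|\Mon|=2^{\kappa^2+\kappa},\quad H=m(27m+1),\quad N=H+2,\quad M=2N+1,\quad d=(\kappa(N+2))^N.
\]
Up to isomorphism there are at most $d$ patterns with at most $N$ items. For $0\leq h\leq H$ let $N_h=N-h$. For $0\leq h<H$ define
\begin{align*}
\theta_0&=3, & \eta_h&=(d+1)\kappa^4M\theta_h, & \theta_{h+1}&=(\kappa(\eta_h+2))^{4\kappa(d+1)+4},\\
K_H&=1, & K_h&=1+\kappa\theta_{h+1}(1+\theta_{h+1}+K_{h+1}).
\end{align*}
As $h$ grows, $\theta_h$ increases, while $N_h$ and $K_h$ decrease. Both $H$ and $\log d$ are $2^{O(\kappa^2)}$. Furthermore $\log\theta_H\leq d^{O(H)}$ and $\log K_0=O(H\log\theta_H)$. Hence $K_0$ has the size claimed in Lemma~\ref{lem:appr}, and the recurrences compute it in doubly exponential space.

\paragraph{Summaries of intervals.}
An item is \emph{$h$-heavy at time $s$} if it is a configuration in $X_s$, or a marker $\bar p$ with $\cnt{p}{s}\geq K_h$.

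\begin{definition}
Let $0\leq s<t\leq\ell$ and $h\leq H$. A \emph{summary of level $h$} of the interval $[s,t]$ consists of a label $(E,S)$ and a function $\rho$, from $X_t\cup\bar S$ to the items that are $h$-heavy at time $s$, such that:
\begin{enumerate}
\item[(S1)] $\rho(P)\Rightarrow_E P$ for every $P\subseteq X_t\cup\bar S$ with $|P|\leq N_h$;
\item[(S2)] if $q\notin S$, then every item is the image of at most $\theta_h$ configurations with state $q$;
\item[(S3)] if $(p,q)\notin E$, then at most $\theta_h$ configurations with state $p$ are images of configurations with state $q$.
\end{enumerate}
\end{definition}

We think of $\rho(y)$ as the reason for $y$. Condition (S1) says that whatever the summary promises can be carried out against $\C$. Conditions (S2) and (S3) say that the label misses only a bounded part of what happens in the run. A summary of level $h<H$ is also one of level $h+1$.

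\begin{proposition}\label{prop:whole}
The interval $[0,\ell]$ has a summary of level $H$.
\end{proposition}

\begin{proof}[Proof of the Approximation Lemma]
Take this summary. Let $P\subseteq X_\ell$ consist of a final configuration of $\A$ and one of $\B$. Since $N_H=2$, condition (S1) gives $(\rho(P),0)\Rightarrow(P,0)$, where $0$ is the empty reserve.

The items of $\rho(P)$ are $H$-heavy at time $0$. As $X_0=I\times\At$ and $K_H=1$, they involve only initial states. By (Y1), the configuration $\gamma_0$ satisfies $(\rho(P),0)$. So $\C$ reaches a configuration that satisfies $(P,0)$, contradicting (Y4).
\end{proof}

\section{Construction of summaries}\label{sec:build}

Proposition~\ref{prop:whole} follows from three ways of building summaries.

\begin{proposition}\label{prop:step}
Every interval $[t-1,t]$ has a summary of level $0$.
\end{proposition}

\begin{proposition}\label{prop:prod}
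If two consecutive intervals have summaries of level $h<H$ with labels $\lambda_1$ and $\lambda_2$, then their union has a summary of level $h+1$ with label $\lambda_1\lambda_2$.
\end{proposition}

\begin{proposition}\label{prop:idem}
Let $h+3\leq H$. Suppose that three or more consecutive intervals have summaries of level $h$ with the same idempotent label $\lambda$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] their union has a summary of level $h+3$ with label $\lambda$;
\item[(b)] the union of some consecutive ones among them has a summary of level $h+3$ with a label $\lambda''\prec\lambda$.
\end{enumerate}
\end{proposition}

We first combine these statements, and then prove them.

\subsection{Proof of Proposition~\ref{prop:whole}}

We use the factorization forest theorem.

\begin{theorem}[Simon~\cite{Sim90}]\label{thm:simon}
For every nonempty sequence of elements of a finite monoid of size $m$, there is an ordered tree of height at most $9m$ whose leaves are the members of the sequence, in order, and which has the following property. Give each node the product of the leaves below it as its value. Then every inner node has either two children, or at least three children whose values are one and the same idempotent.
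\end{theorem}

Choose ideals $\Mon=\Id_0\supsetneq\Id_1\supsetneq\dots\supsetneq\Id_r=\emptyset$ such that each $\Id_j\setminus\Id_{j+1}$ is one $\mathcal J$-class. Then $r\leq m$. Observe that $\lambda\in\Id_j$ and $\lambda''\prec\lambda$ imply $\lambda''\in\Id_{j+1}$.

Put $h_j=j(27m+1)$. We show by induction on $j\leq r$ that $[0,\ell]$ splits into zero or more \emph{pieces}, followed by a possibly empty \emph{tail}, such that each piece has a summary of level $h_j$ with label in $\Id_j$, and the tail, if nonempty, has some summary of level $h_j$. For $j=r$ there can be no pieces, so the tail is $[0,\ell]$ and the proposition follows. For $j=0$ the pieces are the single steps, by Proposition~\ref{prop:step}.

Assume the claim for some $j<r$, and let $g=h_j+27m$. Call a union of consecutive pieces \emph{low} if it has a summary of level $g$ with label in $\Id_{j+1}$.

Suppose that a union $U$ of consecutive pieces contains no low union, itself included. Then $U$ has a summary of level $g$. To see this, apply Theorem~\ref{thm:simon} to the labels of its pieces. By induction on $i$, each node of height $i$ has a summary of level $h_j+3i$ whose label is the value of the node. For a binary node this is Proposition~\ref{prop:prod}. For the other nodes it is Proposition~\ref{prop:idem}, because alternative (b) would produce a low union.

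Now scan the pieces from the left, and take the shortest initial union that contains a low union $Z$. It consists of $Z$ preceded by a possibly empty union $U$ that contains no low union. By Proposition~\ref{prop:prod} it has a summary of level $g+1=h_{j+1}$ with label in the ideal $\Id_{j+1}$. Make it a new piece, and repeat with the remaining pieces. The pieces left at the end contain no low union. Together with the old tail they form the new tail, which has a summary of level $h_{j+1}$ by Proposition~\ref{prop:prod}. \qed

\subsection{Proof of Proposition~\ref{prop:step}}

\paragraph{A reading step.}
Let $X_t=\post(X_{t-1},\sigma,a)$. Let $E$ consist of the pairs $(p,q)$ such that $(p,b)$ has the successor $(q,b)$ on $(\sigma,a)$ for $b\neq a$. By equivariance this does not depend on $b$.

Let $S$ consist of the states $q$ for which some configuration $x_q=(p,b_q)\in X_{t-1}$ has a successor $(q,b)$ with $b\notin\{a,b_q\}$. Fix one such $x_q$. By equivariance it has all these successors. For $q\in S$ put $\rho(\bar q)=x_q$, and $\rho(q,b)=x_q$ for $b\notin\{a,b_q\}$. Map every other configuration of $X_t$ to any of its predecessors in $X_{t-1}$.

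If $q\notin S$, then a successor of $(p,b)\in X_{t-1}$ with state $q$ has the atom $a$ or $b$. This gives (S2). It also gives (S3) for such $q$, since only $(q,a)$ can have a predecessor whose state $p$ satisfies $(p,q)\notin E$. If $q\in S$, then the configurations with state $q$ have at most three images altogether, so (S3) holds again.

For (S1), suppose that $\gamma$ satisfies $(\rho(P),\mu)$ through an injection $\iota$. Extend $\iota$ to a permutation that maps neither $a$ nor any atom of $P$ to a reserve atom. Let $\C$ read $(\sigma,\iota(a))$. By (Y2) and equivariance, the new set $Y(\gamma')$ contains the images under $\iota$ of the configurations of $P$. For every $\bar q\in P$ it contains almost all configurations with state $q$, as successors of $\iota(x_q)$. The reserve atoms differ from $\iota(a)$, so they move along any prescribed pairs of $E$.

\paragraph{A forgetting step.}
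Let the step lead to $(R',X_t)$, and let $G$ be the type of the atoms outside $R'$. Take the identity relation for $E$, and $S=G$. Put
\[
\rho(q,b)=(q,b)\ \text{ for } b\in R',\qquad \rho(q,b)=\bar q\ \text{ for } b\notin R',\qquad \rho(\bar q)=\bar q.
\]
Every $q\in G$ satisfies $\cnt{q}{t-1}>n\geq K_0$, so all images are $0$-heavy. Conditions (S2) and (S3) are immediate.

For (S1) no letter is read. Keep $\iota$ on the atoms of $P$ that belong to $R'$. Map the other atoms of $P$ to new distinct atoms, outside the reserve, whose types in $Y(\gamma)$ contain every $q$ with $\bar q\in\rho(P)$. All but finitely many atoms qualify. \qed

\subsection{Proof of Proposition~\ref{prop:prod}}

We start with two lemmas that will also serve in the next subsection. A \emph{link} of a summary $(E,S,\rho)$ is a pair of items that has either the form $(\rho(y),y)$, or the form $(\bar p,\bar q)$ with $(p,q)\in E$.

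\begin{lemma}\label{lem:links}
If $(x_1,y_1),\dots,(x_j,y_j)$ are links of a summary of level $h$ and $j\leq N_h$, then $\{x_1,\dots,x_j\}\Rightarrow_E\{y_1,\dots,y_j\}$.
\end{lemma}
\begin{proof}
Apply (S1) to the links of the first form. For each link $(\bar p,\bar q)$ of the second form, use (F3) to add $k+1$ copies of $p$ to the reserve beforehand. They are moved to $q$, where (F3) turns them into $\bar q$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $h<H$, $s<t$, $q\in Q$ and $E\subseteq Q\times Q$. Let $\rho$ map the configurations of $X_t$ with state $q$ to $X_s\cup\bar Q$. Suppose that every item has at most $\theta_{h+1}$ preimages, and that for each $p$ with $(p,q)\notin E$ at most $\theta_{h+1}$ configurations with state $p$ are images. If $\cnt{q}{t}\geq K_h$, then $(p,q)\in E$ for some $p$ with $\cnt{p}{s}\geq K_{h+1}$.
\end{lemma}
\begin{proof}
Otherwise $\rho$ has at most $\kappa+\kappa\theta_{h+1}+\kappa K_{h+1}$ images. Then $\cnt{q}{t}\leq\kappa\theta_{h+1}(1+\theta_{h+1}+K_{h+1})<K_h$.
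\end{proof}

Let $(E_1,S_1,\rho_1)$ and $(E_2,S_2,\rho_2)$ be summaries of level $h$ of $[s,t]$ and $[t,t']$. Put $S=S_1E_2\cup S_2$ and $\theta=\theta_h$.

To every $y\in X_{t'}\cup\bar S$ we assign a \emph{middle item} $z$. If $\rho_2(y)$ is defined, let $z=\rho_2(y)$. Otherwise $y=\bar q$ with $q\in S_1E_2$, and we take $z=\bar p$ for some $p\in S_1$ with $(p,q)\in E_2$.

If $\rho_1(z)$ is defined, put $\rho(y)=\rho_1(z)$. Otherwise $z=\bar r$ is $h$-heavy at time $t$ and $r\notin S_1$. Lemma~\ref{lem:count}, applied to $\rho_1$, gives a marker $\bar p$ that is $(h+1)$-heavy at time $s$ and satisfies $(p,r)\in E_1$. Put $\rho(y)=\bar p$.

In all cases $(\rho(y),z)$ is a link of the first summary, and $(z,y)$ is a link of the second. So (S1) follows from Lemma~\ref{lem:links} and (F4).

For (S2), fix $q\notin S$ and an item $x$. Consider the middle items of those configurations with state $q$ that $\rho$ maps to $x$. At most $\kappa$ of them are markers. For each state $r$, at most $\theta$ of them are configurations with state $r$. Indeed, if $(r,q)\notin E_2$, this is (S3) for $\rho_2$; and if $(r,q)\in E_2$, then $r\notin S_1$ and it is (S2) for $\rho_1$. Since $q\notin S_2$, each middle item serves at most $\theta$ configurations with state $q$. The total is at most $\kappa\theta(\theta+1)\leq\theta_{h+1}$.

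For (S3), fix $(p,q)\notin E_1E_2$. For every configuration $x$ with state $p$ that is the image of a configuration with state $q$, choose one such preimage and take its middle item $z$. Then $x=\rho_1(z)$, so these middle items are distinct. At most $\kappa$ of them are markers. For each state $r$ we have $(p,r)\notin E_1$ or $(r,q)\notin E_2$, so at most $\theta$ of them are configurations with state $r$. The total is at most $\kappa(\theta+1)\leq\theta_{h+1}$. \qed

\subsection{Proof of Proposition~\ref{prop:idem}}

Let $u_1,\dots,u_l$ be consecutive intervals, where $l\geq1$. Suppose that they have summaries $(e,S,\rho_i)$ of level $h<H$ with a common idempotent label $\lambda=(e,S)$. Idempotency means that
\[
ee=e\qquad\text{and}\qquad Se\subseteq S.
\]
Number the endpoints of the intervals $0,\dots,l$ and call them \emph{boundaries}. Thus $u_i$ lies between boundaries $i-1$ and $i$. We abbreviate $\theta=\theta_h$ and $\eta=\eta_h$.

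A state $r$ is \emph{recurrent} if $(r,r)\in e$. Every $(p,q)\in e$ \emph{factors through} a recurrent state $r$, meaning that $(p,r),(r,q)\in e$. Indeed, $e=e^{\kappa+2}$, and a path with $\kappa+2$ edges repeats an inner vertex.

Call a pair $(p,q)$ \emph{new} if $e\,\{(p,q)\}\,e\not\subseteq e$. Factoring through recurrent states on both sides, we find for every new pair recurrent states $r,r'$ with
\begin{equation}\label{eq:new}
(r,p)\in e,\qquad (q,r')\in e,\qquad (r,r')\notin e.
\end{equation}

\paragraph{Chains and pumps.}
A \emph{chain} from boundary $i$ to boundary $j>i$ is a sequence of items $x_i,\dots,x_j$ in which each $(x_{t-1},x_t)$ is a link of the summary of $u_t$. By Lemma~\ref{lem:links} and (F4), any at most $N_h$ chains from $i$ to $j$ satisfy
\begin{equation}\label{eq:chains}
\{\text{their first items}\}\Rightarrow_e\{\text{their last items}\}.
\end{equation}

A chain is \emph{plain} if $x_{t-1}=\rho_t(x_t)$ throughout. Two plain chains from $i$ to $j$ with different first items differ at every boundary. Let $f(i,j,p,q)$ be the number of configurations with state $p$ at boundary $i$ from which a plain chain leads to a configuration with state $q$ at boundary $j$. We say that $(p,q)$ \emph{fires} in $[i,j]$ if $f(\alpha,\beta,p,q)\geq M$ for some boundaries $i<\alpha<\beta<j$.

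A \emph{pump of order $g$} consists of boundaries $0<c_0<c_1<\dots<c_g<l$ and one of the following.
\begin{description}
\item[Transfer.] A new pair $(p,q)$ that fires in every block $[c_{t-1},c_t]$.
\item[Spawning.] A recurrent state $r\notin S$ and a chain $x_0,\dots,x_{c_g}$, called the \emph{trunk}, whose first item is $(h+1)$-heavy at boundary $0$. For every block $[c_{t-1},c_t]$ we require a boundary $\beta$ with $c_{t-1}<\beta<c_t$ and a state $q$ with $(q,r)\in e$, such that chains lead from $x_{c_{t-1}}$, at boundary $c_{t-1}$, to $M$ distinct configurations with state $q$ at boundary $\beta$.
\end{description}
In both cases the condition on a block remains true when the block is extended to the right. So if $g$ blocks of a longer sequence of blocks satisfy the condition with the same pair $(p,q)$, or with the same trunk and the same $r$, then there is a pump of order $g$.

We show that without pumps the label $\lambda$ describes the whole union, while a pump allows us to enlarge the label.

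\begin{lemma}\label{lem:flow}
Suppose that there is no pump of order $d+1$. Then $f(i,j,p,q)\leq\eta$ for all boundaries $i<j$ and all $(p,q)\notin e$.
\end{lemma}
\begin{proof}
For $j=i+1$ this is (S3), so assume $j\geq i+2$. Put $c_0=i+1$. As long as possible, let $c_t$ be the least boundary with $c_{t-1}<c_t<j$ such that some new pair fires in $[c_{t-1},c_t]$. Let $c_T$ be the last boundary obtained. Then $T<(d+1)\kappa^2$, since otherwise one pair would fire in $d+1$ blocks. Put $c_{T+1}=j$. For every $1\leq t\leq T+1$, no new pair fires in $[c_{t-1},c_t-1]$.

Mark $u_{i+1}$, and in each of the $T+1$ blocks mark the first interval and the last two. At most $4(d+1)\kappa^2$ intervals are marked. The unmarked intervals of the $t$th block, if there are any, form a \emph{stretch} between the boundaries $\alpha=c_{t-1}+1$ and $\beta=c_t-2$. For this stretch, $f(\alpha,\beta,p',q')<M$ holds for every new pair $(p',q')$.

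Choose one plain chain for each configuration counted by $f(i,j,p,q)$. These chains differ at every boundary. We discard chains of two kinds.
\begin{itemize}
\item Discard a chain if, for some marked interval, one of its two items at the ends of that interval is a marker, or their states form a pair outside $e$. By (S3), each marked interval accounts for at most $2\kappa+\kappa^2\theta$ chains.
\item Each remaining chain has configurations at both ends of every stretch. Discard it if, for some stretch, their states form a new pair. Each stretch accounts for at most $\kappa^2M$ chains.
\end{itemize}

Suppose that a chain survives. Over each marked interval its pair of states belongs to $e$. Over each stretch its pair $(p',q')$ satisfies $e\{(p',q')\}e\subseteq e$, and each stretch lies between two marked intervals. Composing from left to right gives $(p,q)\in e$, a contradiction. So all chains are discarded. Using $\kappa\geq2$, $\theta\geq3$ and $M\geq9$, we get
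\[
f(i,j,p,q)\leq(d+1)\kappa^4(4+4\theta+M)\leq(d+1)\kappa^4M\theta=\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stable}
Suppose that there is no pump of order $d+1$. Then the union of $u_1,\dots,u_l$ has a summary $(e,S,\rho)$ of level $h+1$ in which a chain leads from $\rho(y)$ to $y$, for every $y$ in the domain of $\rho$.
\end{lemma}
\begin{proof}
We first arrange items into a forest. At a boundary $i\geq1$, the \emph{parent} of a configuration, or of a marker in $\bar S$, is its image under $\rho_i$.

Call a state $q\notin S$ \emph{grounded} if $(p,q)\in e$ for some $p$ such that $\bar p$ is $(h+1)$-heavy at boundary $0$. For grounded $q$, the parent of $\bar q$ at boundary $1$ is such a marker $\bar p$. At a boundary $i\geq2$, its parent is a marker $\bar q'$ with $(p,q'),(q',q)\in e$. The state $q'$ exists since $ee=e$. It lies outside $S$ since $Se\subseteq S$, so it is grounded too. Other markers have no parent.

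Every path of this forest is a chain. All ancestors of a marker outside $\bar S$ are markers. Consequently,
\begin{equation}\label{eq:plain}
\text{a path of the forest that starts in a configuration is a plain chain.}
\end{equation}
Call an item \emph{rooted} if it is, or descends from, an $(h+1)$-heavy item at boundary $0$. That item is its \emph{root}. For grounded $q$, the marker $\bar q$ is rooted at every boundary $i\geq1$.

\medskip\noindent\emph{Claim. For $j\geq1$ and $q\notin S$, fewer than $\theta_{h+1}$ configurations with state $q$ at boundary $j$ have the same root.}
\medskip

Suppose that $\theta_{h+1}$ of them have the root $x_0$. Consider the finite tree formed by these configurations, which are its leaves, and by their ancestors. Put $W=\kappa(\eta+2)$.

Every vertex of this tree has at most $W$ children. To check this, let the children lie at boundary $i$. At most $\kappa$ of them are markers. For $p\notin S$, at most $\theta\leq\eta$ of them are configurations with state $p$, by (S2). For $p\in S$ we have $p\neq q$ and $(p,q)\notin e$. So children with state $p$ can occur only if $i<j$, and there are at most $\eta$ of them, by~\eqref{eq:plain} and Lemma~\ref{lem:flow}.

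We now choose a path in the tree. Start in $x_0$, at boundary $i_0=0$. Suppose that the current vertex lies at boundary $i_{s-1}$ and has at least $W^2$ leaves below it. Let $i_s$ be the first boundary at which it has at least $W$ descendants in the tree. By the bound on the number of children, it has at most $W^2$ descendants there. Move to the one with the most leaves below it. Each round divides the number of leaves by at most $W^2$. As $\theta_{h+1}=W^{4\kappa(d+1)+4}$, we can perform $2\kappa(d+1)+2$ rounds. The path traversed will be the trunk.

Put $c_t=i_{2t+1}$ for $0\leq t\leq\kappa(d+1)$. These boundaries lie strictly between $0$ and $j$. For $t\geq1$, the trunk vertex at $c_{t-1}$ has at least $W$ descendants at the boundary $\beta=i_{2t}$, and $c_{t-1}<\beta<c_t$. More than $\eta\geq M$ of these descendants are configurations with a common state $q_t$. Each of them has a leaf below it, so $(q_t,q)\in e$, by~\eqref{eq:plain} and Lemma~\ref{lem:flow}. Factor $(q_t,q)$ through a recurrent state $r_t$. Then $r_t\notin S$, because $q\notin S$. Some state occurs as $r_t$ for $d+1$ values of $t$. This is a spawning pump of order $d+1$, and the contradiction proves the Claim.

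\medskip
Next we show, by induction on $j$, that every $h$-heavy item at boundary $j$ is rooted, and so is every marker of $\bar S$ if $j\geq1$. For $j=0$ this holds since $K_h\geq K_{h+1}$. Let $j\geq1$. A configuration, or a marker of $\bar S$, has an $h$-heavy parent, so it is rooted.

It remains to consider an $h$-heavy marker $\bar q$ with $q\notin S$. Map each configuration with state $q$ at boundary $j$ to its root. This map satisfies the assumptions of Lemma~\ref{lem:count} with $E=e$: the first by the Claim, and the second by~\eqref{eq:plain} and Lemma~\ref{lem:flow}. Hence $q$ is grounded, and $\bar q$ is rooted.

Finally, for every configuration or marker of $\bar S$ at boundary $l$, let $\rho$ give its root. Condition (S1) follows from~\eqref{eq:chains}, condition (S2) from the Claim, and condition (S3) from~\eqref{eq:plain} and Lemma~\ref{lem:flow}.
\end{proof}

\begin{lemma}\label{lem:pump}
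Suppose that there is a pump of order $d$, but none of order $d+1$. Then the union of $u_1,\dots,u_l$ has a summary of level $h+1$ with a label $\lambda'\supseteq\lambda$ such that $\lambda\lambda'\lambda\neq\lambda$.
\end{lemma}
\begin{proof}
Start with the summary $(e,S,\rho)$ given by Lemma~\ref{lem:stable}.
\begin{itemize}
\item For a transfer pump, take $r,r'$ as in~\eqref{eq:new} and put $\lambda'=(e\cup\{(r,r')\},S)$.
\item For a spawning pump, put $\lambda'=(e,S\cup\{r\})$, and let $\rho(\bar r)$ be the first item of the trunk.
\end{itemize}
The added states are recurrent, so the added pair or state also belongs to $\lambda\lambda'\lambda$. Hence $\lambda\lambda'\lambda\neq\lambda$. Conditions (S2) and (S3) only become weaker. It remains to prove (S1).

Let $P$ be a subset of the domain of $\rho$ with $|P|\leq N_{h+1}=N_h-1$. In the spawning case we may assume that $\bar r\in P$, since otherwise Lemma~\ref{lem:stable} applies. For each element of $P$ fix the chain given by that lemma, except that for $\bar r$ in the spawning case we take the trunk. For $i\leq c_d$, let $P_i$ be the set of items of these chains at boundary $i$. Thus $P_0=\rho(P)$.

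Two of the $d+1$ patterns $P_{c_0},\dots,P_{c_d}$ are isomorphic, say $P_i$ and $P_j$ with $i<j$. We construct a loop from $i$ to $j$, using the block that starts at $i$. Let $\nu$ be any reserve consisting of recurrent states. Every application of~\eqref{eq:chains} can leave $\nu$ unchanged.

\emph{Transfer.} We have $f(\alpha,\beta,p,q)\geq2N+1$ for some $i<\alpha<\beta<j$. So there are $2N+1$ plain chains from $\alpha$ to $\beta$ that start in distinct configurations with state $p$ and end in distinct configurations with state $q$. At most $N$ of them start with an atom of $P_\alpha$, and at most $N$ end with an atom of $P_\beta$. Choose one that does neither, from $(p,b)$ to $(q,b')$. Together with the chains for $P$, it gives at most $N_h$ chains. By~\eqref{eq:chains}, \eqref{eq:new} and (F2),
\begin{align*}
(P_i,\nu+r)&\Rightarrow(P_\alpha,\nu+p)\Rightarrow(P_\alpha\cup\{(p,b)\},\nu)\\
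&\Rightarrow(P_\beta\cup\{(q,b')\},\nu)\Rightarrow(P_\beta,\nu+q)\Rightarrow(P_j,\nu+r').
\end{align*}

\emph{Spawning.} Take $\beta$ and $q$ for this block. Among the $M$ configurations with state $q$ at $\beta$, choose one, $(q,b)$, whose atom does not occur in $P_\beta$. A chain leads to it from the trunk item at boundary $i$, which belongs to $P_i$. Again we have at most $N_h$ chains, and therefore
\[
(P_i,\nu)\Rightarrow(P_\beta\cup\{(q,b)\},\nu)\Rightarrow(P_\beta,\nu+q)\Rightarrow(P_j,\nu+r).
\]

As $P_i$ and $P_j$ are isomorphic, (F1) lets us repeat either loop any number of times, including zero.

Now let a list of pairs from the relation of $\lambda'$ be given, along which a reserve is to be moved. Factor each pair that belongs to $e$ through a recurrent state. We proceed in three stages.
\begin{enumerate}
\item Apply~\eqref{eq:chains} from boundary $0$ to $i>0$, moving each such reserve element to its recurrent state. In the transfer case, the elements assigned to the pair $(r,r')$ stay in $r$.
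\item In the transfer case, run the loop once for each element assigned to $(r,r')$. In the spawning case, run it $k+1$ times.
\item Apply~\eqref{eq:chains} from boundary $j$ to $l>j$, leaving out the trunk if there is one. Move the elements assigned to pairs of $e$ to their destinations. The elements that the loop put in $r'$ (transfer) or in $r$ (spawning) stay there.
\end{enumerate}
In the transfer case we have obtained $P$ with the required reserve. In the spawning case we have obtained $P\setminus\{\bar r\}$ with the required reserve and $k+1$ additional copies of $r$, which (F3) turns into $\bar r$.
\end{proof}

The last ingredient is a standard property of finite ordered monoids.

\begin{lemma}\label{lem:descent}
If $\lambda$ is idempotent, $\lambda'\supseteq\lambda$, and $\lambda''=\lambda\lambda'\lambda$ differs from $\lambda$, then $\lambda''\prec\lambda$.
\end{lemma}
\begin{proof}
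Clearly $\lambda''\in\Mon\lambda\Mon$ and $\lambda''\supseteq\lambda$. Suppose that $\lambda=\xi\lambda''\zeta$. Then $(\lambda\xi\lambda)\lambda''(\lambda\zeta\lambda)=\lambda$ holds in the finite monoid $\lambda\Mon\lambda$, whose identity is $\lambda$. So $\lambda''$ is invertible there, and $(\lambda'')^j=\lambda$ for some $j\geq1$. Monotonicity gives $\lambda=(\lambda'')^j\supseteq\lambda''\lambda^{j-1}=\lambda''$. Hence $\lambda''=\lambda$, a contradiction.
\end{proof}

We can now prove Proposition~\ref{prop:idem}. Name the given intervals $u_0,u_1,\dots,u_l,u_{l+1}$, and consider the inner ones $u_1,\dots,u_l$.

If they have no pump of order $d$, then they have none of order $d+1$. Lemma~\ref{lem:stable} gives their union a summary of level $h+1$ with label $\lambda$. Attaching $u_0$ and $u_{l+1}$ by Proposition~\ref{prop:prod} yields (a).

Otherwise, let $u_1,\dots,u_j$ be the shortest prefix that has a pump of order $d$. It has no pump of order $d+1$, because cutting it at the last boundary of such a pump would give a shorter prefix with a pump of order $d$. Lemma~\ref{lem:pump} gives its union a summary of level $h+1$ with a label $\lambda'$. Attaching $u_0$ and $u_{j+1}$, we obtain a summary of level $h+3$ with label $\lambda\lambda'\lambda$. By Lemma~\ref{lem:descent} this yields (b). \qed

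\section{Final remarks}\label{sec:final}

For one register automata, deterministic separability reduces to testing a single approximant. We close with three comments on the scope of this result.

\paragraph{Separability versus membership.}
A language is deterministic exactly when it is deterministically separable from its complement. The complement of the language of a one register automaton is recognised by the dual automaton, in which all runs must accept. So the undecidability of membership~\cite{CLP22} shows that Theorem~\ref{thm:main} fails if one of the two input automata branches universally. In our proof, nondeterminism is what allows each configuration to have a single reason. One counter nets show the same contrast, with decidable regular separability and undecidable regularity~\cite{CL19}.

\paragraph{More registers.}
With two registers, a large group of configurations may agree on one atom and differ on the other. A marker then has to carry the common atom, and labels no longer form a finite monoid that depends on $Q$ alone. Our constants are defined in a fixed order: the monoid bounds the height $H$, the height bounds the number $N$ of prescribed runs, and $N$ determines the bounds $\theta_h$. If labels recorded the exceptional atoms, the monoid would depend on $\theta_h$, and this order would become circular. We leave the problem for two or more registers open.

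\paragraph{Complexity.}
We have no lower bounds matching Theorems~\ref{thm:main} and~\ref{thm:bound}. One exponential arises because $H$ is polynomial in the size of $\Mon$. A decomposition whose height is polynomial in $\kappa$, with comparable losses at each level, would improve both theorems.

\end{document}
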